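\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{a4wide, amssymb, amsmath, amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\HU}{$H^\infty$}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xdot}{\dot{X}}
\newcommand{\Xo}{\mathring{X}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}

\title[The $H^\infty$-calculus in generalized Triebel-Lizorkin spaces]{A short proof of the bounded $H^\infty$-calculus in generalized Triebel-Lizorkin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

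\begin{document}

\begin{abstract}
Kunstmann and Ullmann attached a scale of Triebel-Lizorkin spaces to every $\mR_s$-sectorial operator $A$ and showed that the \HU-calculus of $A$ is bounded on them. We give a short proof. We compute the norm with the function $\exp(-\frac12\log^2z)$, on which multiplication by $z$ acts as a dilation. The bound for $f(A)$ then follows from the Cauchy integral and the triangle inequality, for all $s\in[1,\infty]$ and all orders of smoothness. We also show by examples that some side assertions of the original statement need correction.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A sectorial operator often behaves better in the function spaces that it generates than in the space where it is given. For square function norms in Hilbert space this goes back to McIntosh \cite{Mc}. For an invertible sectorial operator $A$ in a Banach space $X$, Dore \cite{Dore} obtained a bounded \HU-calculus in the real interpolation spaces $(X,D(A))_{\theta,s}$. These carry the Besov type norms
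\begin{equation}\label{besov}
\Big(\int_0^\infty \|t^{-\theta}\ph(tA)x\|_X^s\,\frac{dt}{t}\Big)^{1/s},
\end{equation}
with a holomorphic auxiliary function $\ph$, cf. \cite[Chapter 6]{Haase}. If $X$ is a Banach function space, one can take the two norms in the other order:
\begin{equation}\label{TL}
\Big\|\Big(\int_0^\infty |t^{-\theta}\ph(tA)x|^s\,\frac{dt}{t}\Big)^{1/s}\Big\|_X.
\end{equation}
In this way Kunstmann and Ullmann \cite{KU} defined generalized Triebel-Lizorkin spaces for $\mR_s$-sectorial operators. Their main result \cite[Theorem 4.25]{KU} is the analog of Dore's theorem for these spaces, and it is the subject of the present paper.

The proof in \cite{KU} adapts an argument of Le Merdy \cite{LeM04} for $s=2$. It uses a reproducing formula with two further auxiliary functions, two Schur type estimates and two applications of $\mR_s$-boundedness. The resulting bound is extended to the whole space by a density theorem, which rests on a theory of discrete norms. Related results are the version for Euclidean structures of Kalton, Lorist and Weis \cite[Section 5.3]{KLW}, the description of the spaces by $\ell^q$-interpolation \cite{Ku} (cf. also \cite{LL}), and the short proof of Dore's theorem by Chill and Kr\'ol \cite{CK}, which uses the Hardy operator. In the proofs known to us, $\ph(tA)f(A)x$ is controlled by the pieces of $x$ at \emph{all} scales, and their contributions have to be summed.

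We show that three scales suffice. The function $g(z)=(2\pi)^{-1/2}\exp(-\frac12\log^2z)$ is admissible in \eqref{TL} for every $\theta$, and it satisfies
\begin{equation}\label{three}
g(z)=\frac{z}{(1+z)^2}\,\big(\sqrt e\,g(z/e)+2g(z)+\sqrt e\,g(ez)\big).
\end{equation}
This is a holomorphic substitute for the identity $\ph_j=\ph_j(\ph_{j-1}+\ph_j+\ph_{j+1})$ of Littlewood-Paley theory. The first factor regularizes $f(A)$. The second consists of three dilates of $g$, and a dilation only multiplies \eqref{TL} by a constant. So the bound for $f(A)$, Proposition \ref{key} below, needs no reproducing formula, no summation over scales and no density argument. The same property of $g$ shows that the powers $A^\alpha$ shift the scale of spaces, which gives the domains.

The dilation property of $g$ is classical: it is how one computes the moments of the log-normal distribution. Gaussians also occur as auxiliary functions for strip type operators in the work of Haak and Haase \cite{HH}. We have not seen \eqref{three} used to bound a functional calculus.

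Theorem \ref{main} has the same hypotheses on $X$, $A$ and $s$ as \cite[Theorem 4.25]{KU}, and no result of \cite{KU} is used. Our formulation differs from the original at three points. At each of them we give a counterexample to the original wording.
\begin{itemize}
\item In the inhomogeneous spaces, the formula for the domain and the assertion for invertible $A$ require $\theta>0$. This is the range announced in the introduction of \cite{KU}, but the theorem there includes $\theta=0$.
\item If $A$ is not invertible and has a bounded \HU-calculus in $X$, the angle of that calculus has to enter the bound for the angle in the inhomogeneous spaces.
\item For $s=\infty$, the two descriptions of the homogeneous space in \cite{KU} can give different spaces. We obtain the calculus in both, but the formula for the domain holds in general only in the larger one.
\end{itemize}

Section \ref{sec-prelim} collects standard facts. Section \ref{sec-key} contains the bound for $f(A)$. In Section \ref{sec-spaces} we construct the spaces, check that they are those of \cite{KU}, and deduce the theorem. The counterexamples are in Section \ref{sec-remarks}.

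\section{Preliminaries}\label{sec-prelim}

\subsection{Functional calculus and extrapolation}

The material of this subsection can be found in \cite[Chapters 2, 5 and Section 6.3]{Haase}. Let $\Sigma_\sigma=\{z\ne0 : |\arg z|<\sigma\}$ for $0<\sigma\le\pi$. An operator $A$ in a complex Banach space $X$ is \emph{sectorial} if, for some $\sigma<\pi$, the operators $zR(z,A)$ exist and are uniformly bounded outside $\overline{\Sigma}_\sigma$. The infimum of these $\sigma$ is $\omega(A)$. Our operator $A$ is always injective with dense domain and range. We do not require density for its parts in other spaces.

Let $H_0^\infty(\Sigma_\sigma)$ consist of the holomorphic $h$ with $|h(z)|\lesssim\min(|z|,|z|^{-1})^\eps$ for some $\eps>0$. For such $h$ and $\Gamma=\partial\Sigma_\omega$, where $\omega(A)<\omega<\sigma$, put
\begin{equation}\label{cauchy}
h(A)=\frac1{2\pi i}\int_\Gamma h(z)R(z,A)\,dz,\qquad \|h\|_\Gamma=\frac1{2\pi}\int_\Gamma|h(z)|\,\frac{|dz|}{|z|}.
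\end{equation}
Then $\|h(A)\|\lesssim\|h\|_\Gamma$, and $t\mapsto h(tA)$ is bounded and norm continuous on $(0,\infty)$. Let $\rho(z)=z(1+z)^{-2}$. If $\rho^mf\in H_0^\infty(\Sigma_\sigma)$ for some $m\in\N$, one defines $f(A)=\rho(A)^{-m}(\rho^mf)(A)$. The operator $A$ has a \emph{bounded \HU-calculus} if, for some $\sigma$, one has $\|f(A)\|\lesssim\|f\|_{\infty,\sigma}:=\sup_{\Sigma_\sigma}|f|$ for all $f\in H^\infty(\Sigma_\sigma)$. The infimum of these $\sigma$ is $\omega_{H^\infty}(A)$.

Let $X_{(-n)}$ be the completion of $X$ for the norm $\|\rho(A)^nx\|_X$, and let $U=\bigcup_nX_{(-n)}$. Each $f(A)$ as above extends to a bounded map $X_{(-n)}\to X_{(-n-m)}$. On $U$ the calculus is thus an algebra homomorphism into everywhere defined operators, and the original $f(A)$ is the part in $X$ of its extension. We call $h$ \emph{rapidly decaying} if $\rho^{-n}h\in H_0^\infty(\Sigma_\sigma)$ for all $n$. In this case $h(tA)=(\rho^{-n}h(t\,\cdot))(A)\rho(A)^n$ belongs to $L(X_{(-n)},X)$ for every $n$ and depends continuously on $t$.

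If $h\in H_0^\infty(\Sigma_\sigma)$ and $\int_0^\infty h(t)\frac{dt}t=1$, then by \cite[Theorem 5.2.6]{Haase}
\begin{equation}\label{approx}
\int_0^\infty h(tA)x\,\frac{dt}t=x\qquad(x\in X),
\end{equation}
as an improper integral in $X$. By similarity the same holds in each $X_{(-n)}$.

\subsection{Banach function spaces and mixed norms}

From now on $s\in[1,\infty]$, and $X$ is a complex Banach function space over a $\sigma$-finite measure space $\Omega$, with absolutely continuous norm as in \cite{KU}. Thus the norm is monotone, Fatou's lemma and dominated convergence hold in $X$, and $\Omega$ is an increasing union of sets $\Omega_k$ of finite measure such that $1_{\Omega_k}\in X$ and restriction maps $X$ boundedly into $L^1(\Omega_k)$, cf. \cite[Chapter 1]{BS}.

By the last property, a strongly measurable $u:(0,\infty)\to X$ has a jointly measurable representative, and Bochner integrals can be computed pointwise on $\Omega$, cf. \cite[III.11]{DS}. For $\theta\in\R$ put
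\[
N_\theta(u)=\Big\|\Big(\int_0^\infty|t^{-\theta}u(t)|^s\,\frac{dt}t\Big)^{1/s}\Big\|_X\in[0,\infty],
\]
with the essential supremum if $s=\infty$. We also write $N_\theta(u(t))$, the variable always being $t$. Substitution gives
\begin{equation}\label{dil}
N_\theta(u(rt))=r^\theta N_\theta(u)\qquad(r>0).
\end{equation}
We use two standard inequalities for this mixed norm.

\emph{Fatou's lemma.} If $u_n(t)\to u(t)$ in $X$ for a.e. $t$, then $N_\theta(u)\le\liminf N_\theta(u_n)$. Indeed, $u_n\to u$ in measure on each $[1/k,k]\times\Omega_k$, so one can pass to a.e. convergent subsequences and use Fatou's lemma in $L^s$ and in $X$.

\emph{Minkowski's inequality.} If $u(t)=\int u_r(t)\,dr$ in $X$, with $u_r(t)$ continuous in $r$ and strongly measurable in $t$, then $N_\theta(u)\le\int N_\theta(u_r)\,dr$. This is Minkowski's inequality in $L^s$ followed by that in $X$; the latter holds because the associate space is norming \cite[Theorem I.2.7]{BS}. Improper integrals are allowed, by Fatou's lemma.

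\subsection{$\mR_s$-boundedness}

Write $\|(x_k)\|_{X(\ell^s)}=\|(\sum_k|x_k|^s)^{1/s}\|_X$, with the supremum if $s=\infty$. Following Weis \cite{Weis}, a set $\mT\subseteq L(X)$ is \emph{$\mR_s$-bounded} if
\[
\|(T_kx_k)\|_{X(\ell^s)}\le C\,\|(x_k)\|_{X(\ell^s)}
\]
for all finite families $T_k\in\mT$, $x_k\in X$. The least $C$ is $\mR_s(\mT)$. By the Fatou property, countable families are allowed as well. The continuous form of this inequality is well known, cf. \cite{Weis} for $s=2$. We include a proof.

\begin{lemma}\label{cont}
Let $T:(0,\infty)\to\mT$ be norm continuous, where $\mT$ is $\mR_s$-bounded. Then $N_\theta(T(t)u(t))\le\mR_s(\mT)N_\theta(u)$ for all strongly measurable $u:(0,\infty)\to X$.
\end{lemma}

\begin{proof}
Absorbing the weight into $u$, we may take $\theta=0$. Split $(0,\infty)$, up to a null set, into countably many sets $I_k$ of $\frac{dt}t$-measure $m_k\in(0,\infty)$ on which $u$ and $T$ oscillate by at most $1/n$. Let $x_k$ be the mean of $u$ over $I_k$, pick $t_k\in I_k$, and put $v_n=\sum_k1_{I_k}T(t_k)x_k$. Then
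\[
N_0(v_n)=\|(T(t_k)m_k^{1/s}x_k)\|_{X(\ell^s)}\le\mR_s(\mT)\|(m_k^{1/s}x_k)\|_{X(\ell^s)}\le\mR_s(\mT)N_0(u),
\]
the last step by H\"older's inequality. Since $v_n(t)\to T(t)u(t)$ a.e., Fatou's lemma applies.
\end{proof}

\section{The estimate for $\mR_s$-sectorial operators}\label{sec-key}

In this section and the next, $A$ is \emph{$\mR_s$-sectorial}. This means that $\{zR(z,A):z\notin\overline{\Sigma}_\nu\}$ is $\mR_s$-bounded for some $\nu\in(\omega(A),\pi)$; the infimum of these $\nu$ is $\omega_{\mR_s}(A)$. We take any $\omega_{\mR_s}(A)<\omega<\sigma\le\pi$ and put
\[
\Gamma=\partial\Sigma_\omega,\qquad M=\mR_s(\{zR(z,A):z\in\Gamma,\ z\neq0\}).
\]

\subsection{The Cauchy integral}

The usual estimate of \eqref{cauchy} takes the following form.

\begin{lemma}\label{mult}
Let $f\in H^\infty(\Sigma_\sigma)$, $h\in H_0^\infty(\Sigma_\sigma)$, and let $u:(0,\infty)\to X$ be strongly measurable. Then
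\[
N_\theta\big(f(A)h(tA)u(t)\big)\le\frac M{2\pi}\int_\Gamma|h(z)|\,N_\theta\big(f(z/t)u(t)\big)\,\frac{|dz|}{|z|}\le M\|h\|_\Gamma\|f\|_{\infty,\sigma}N_\theta(u).
\]
\end{lemma}

\begin{proof}
Replacing $z$ by $z/t$ in the Cauchy integral gives
\[
f(A)h(tA)u(t)=\frac1{2\pi i}\int_\Gamma h(z)\,\tfrac ztR\big(\tfrac zt,A\big)\,f(z/t)u(t)\,\frac{dz}z.
\]
Apply Minkowski's inequality, and then Lemma \ref{cont} for each fixed $z$.
\end{proof}

\subsection{The Gaussian norm}

The function
\[
g(z)=(2\pi)^{-1/2}\exp\big(-\tfrac12\log^2z\big)\qquad(z\in\Sigma_\pi)
\]
is rapidly decaying, because $|g(z)|\le e^{\pi^2/2}g(|z|)$. Completing the square gives
\begin{equation}\label{shift}
z^\alpha g(z)=e^{\alpha^2/2}g(e^{-\alpha}z)\qquad(\alpha\in\R).
\end{equation}
For every $x\in U$ the function $t\mapsto g(tA)x$ is continuous with values in $X$, so we can define
\[
\|x\|_\theta=N_\theta(g(tA)x)\in[0,\infty].
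\]

\begin{prop}\label{key}
Let $\theta,\alpha\in\R$, $x\in U$ and $f\in H^\infty(\Sigma_\sigma)$. Then
\begin{align}
\|f(A)x\|_\theta&\le 2(1+\sqrt e\cosh\theta)\,M\|\rho\|_\Gamma\,\|f\|_{\infty,\sigma}\,\|x\|_\theta,\label{est}\\
\|A^\alpha x\|_{\theta-\alpha}&=e^{\alpha^2/2-\alpha\theta}\,\|x\|_\theta.\label{lift}
\end{align}
\end{prop}

\begin{proof}
Put $u(t)=g(tA)x$. Since $1/\rho(z)=z+2+z^{-1}$, formula \eqref{shift} with $\alpha=\pm1$ gives \eqref{three}. Hence
\begin{equation}\label{factor}
g(tA)f(A)x=f(A)\rho(tA)v(t),\qquad v(t)=\sqrt e\,u(t/e)+2u(t)+\sqrt e\,u(et).
\end{equation}
By \eqref{dil} we have $N_\theta(v)\le2(1+\sqrt e\cosh\theta)\|x\|_\theta$, and Lemma \ref{mult} with $h=\rho$ yields \eqref{est}. Likewise $g(tA)A^\alpha x=e^{\alpha^2/2}t^{-\alpha}u(e^{-\alpha}t)$ by \eqref{shift}, and \eqref{dil} yields \eqref{lift}.
\end{proof}

\section{Generalized Triebel-Lizorkin spaces}\label{sec-spaces}

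Inequality \eqref{est} is the bound claimed in the main theorem. It remains to express it in terms of closed operators in Banach spaces.

\subsection{Definition and first properties}

\begin{definition}
For $\theta\in\R$, the \emph{homogeneous space} is $\Xdot^\theta=\Xdot^\theta_{s,A}=\{x\in U:\|x\|_\theta<\infty\}$, with norm $\|x\|_\theta$. The \emph{inhomogeneous space} is $X^\theta=X^\theta_{s,A}=X\cap\Xdot^\theta$, with norm $\|x\|_X+\|x\|_\theta$.
\end{definition}

Since $\int_0^\infty g(t)\frac{dt}t=1$, formula \eqref{approx} splits every $x\in U$ as
\[
x=Px+Qx,\qquad Px=\int_0^1g(tA)x\,\frac{dt}t,\qquad Qx=\int_1^\infty g(tA)x\,\frac{dt}t.
\]

\begin{lemma}\label{split}
Let $\theta\in\R$.
\begin{enumerate}
\item If $\alpha<\theta<\beta$, then $A^\alpha P$ and $A^\beta Q$ map $\Xdot^\theta$ boundedly into $X$.
\item If $m\in\N$ and $m>|\theta|$, then $\Xdot^\theta$ embeds continuously into $X_{(-m)}$. Both $\Xdot^\theta$ and $X^\theta$ are Banach spaces.
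\item If $\theta>0$ and $A^{-1}\in L(X)$, then $\Xdot^\theta=X^\theta$ with equivalent norms.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) $P$ and $Q$ commute with the powers of $A$. By \eqref{lift} we may therefore take $\alpha=0<\theta$ for $P$, and $\theta<0=\beta$ for $Q$. H\"older's inequality, pointwise on $\Omega$, gives
\[
\Big\|\int_a^bg(tA)x\,\frac{dt}t\Big\|_X\le\|t^\theta\|_{L^{s'}((a,b),\,dt/t)}\,\|x\|_\theta .
\]
So the integral in question converges in $X$, with norm $\lesssim\|x\|_\theta$.

(2) The embedding follows from (1) and
\[
\rho(A)^mx=\big(A(1+A)^{-1}\big)^{2m}A^{-m}Px+(1+A)^{-2m}A^mQx .
\]
A Cauchy sequence $(x_k)$ in $\Xdot^\theta$ thus has a limit $x$ in $X_{(-m)}$, and $g(tA)x_k\to g(tA)x$ in $X$ for each $t$. By Fatou's lemma, $\|x-x_k\|_\theta\le\liminf_l\|x_l-x_k\|_\theta\to0$. Hence $\Xdot^\theta$ is complete, and so is $X\cap\Xdot^\theta$.

(3) Apply (1) to $x=Px+A^{-m}A^mQx$.
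\end{proof}

The functions $e_n(z)=\exp(-\frac1n\log^2z)$ are uniformly bounded on $\Sigma_\pi$ and tend to $1$ pointwise.

\begin{lemma}\label{dense}
Let $x\in\Xdot^\theta$. Then $A^ke_n(A)x\in X^\theta$ for all $k\in\Z$. If $s<\infty$, then $e_n(A)x\to x$ in $\Xdot^\theta$.
\end{lemma}

\begin{proof}
The function $z^ke_n(z)$ is rapidly decaying, which together with \eqref{est} gives the first claim. For the second, use \eqref{factor} and the first inequality of Lemma \ref{mult}:
\[
\|x-e_n(A)x\|_\theta\le\frac M{2\pi}\int_\Gamma|\rho(z)|\,N_\theta\big((1-e_n(z/t))v(t)\big)\,\frac{|dz|}{|z|}.
\]
This tends to $0$ by dominated convergence in $L^s$, in $X$ and on $\Gamma$.
\end{proof}

\subsection{Comparison with the original definition}\label{sec-compare}

This subsection is needed only to match our spaces with those of \cite{KU}. There one may use in \eqref{TL} any $\ph\ne0$ with $z^{-\theta}\ph\in H_0^\infty(\Sigma_\sigma)$ that lies in the extended Dunford-Riesz class, and $g$ is one such function. We check that the choice does not matter, by the classical argument with a reproducing formula, cf. \cite{Mc} and \cite[Section 6.4]{Haase}. The traditional proofs of \eqref{est} carry $f(A)$ through an argument of this kind.

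For $x\in U$ we put $N_\theta(\ph(tA)x)=\infty$ unless $t\mapsto\ph(tA)x$ agrees a.e. with a strongly measurable $X$-valued function.

\begin{prop}\label{equiv}
If $0\ne z^{-\theta}\ph\in H_0^\infty(\Sigma_\sigma)$, then $N_\theta(\ph(tA)x)\approx\|x\|_\theta$ for all $x\in U$.
\end{prop}

\begin{proof}
Let $\ph_1,\ph_2$ be two such functions, and assume that $t\mapsto\ph_1(tA)x$ is continuous in $X$. The function $\eta(z)=c\,g(z)\overline{\ph_2(\bar z)}$ is rapidly decaying, and we can choose $c>0$ with $\int_0^\infty(\eta\ph_2)(r)\frac{dr}r=1$. Put $h_r(z)=\ph_1(z)\eta(rz)$. Applying \eqref{approx} to $\ph_1(tA)x$ gives
\[
\ph_1(tA)x=\int_0^\infty h_r(tA)\ph_2(rtA)x\,\frac{dr}r .
\]
By Minkowski's inequality, Lemma \ref{mult} and \eqref{dil}, we get $N_\theta(\ph_1(tA)x)\le MC\,N_\theta(\ph_2(tA)x)$ with
\[
C=\int_0^\infty r^\theta\|h_r\|_\Gamma\,\frac{dr}r\le2\pi\,\|z^{-\theta}\ph_1\|_\Gamma\,\|z^\theta\eta\|_\Gamma<\infty .
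\]
The pair $(\ph_1,\ph_2)=(g,\ph)$ gives one inequality. The pair $(\ph,g)$ gives the other, once we know that $\ph(tA)x$ is continuous in $X$ for $x\in\Xdot^\theta$. Choose $\alpha<\theta<\beta$ with $z^{-\alpha}\ph,z^{-\beta}\ph\in H_0^\infty(\Sigma_\sigma)$. Then continuity follows from Lemma \ref{split}\,(1) and
\[
\ph(tA)x=t^\alpha(z^{-\alpha}\ph)(tA)A^\alpha Px+t^\beta(z^{-\beta}\ph)(tA)A^\beta Qx.\qedhere
\]
\end{proof}

Hence $X^\theta$ is the inhomogeneous space of \cite{KU}. The homogeneous space is introduced there as the completion of $X^\theta$ for the norm \eqref{TL}, that is, as the closure $\Xo^\theta$ of $X^\theta$ in $\Xdot^\theta$. It is then identified with $\Xdot^\theta$. For $s<\infty$ we indeed have $\Xo^\theta=\Xdot^\theta$ by Lemma \ref{dense}. For $s=\infty$ the next lemma allows us to treat both spaces.

\begin{lemma}\label{closure}
Let $s=\infty$ and $f\in H^\infty(\Sigma_\sigma)$. Then $f(A)\Xo^\theta\subseteq\Xo^\theta$.
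\end{lemma}

\begin{proof}
Lemma \ref{mult} with constant $u$ gives $\|w\|_0\lesssim\|w\|_X$ for $w\in X$. So $\rho(A)X$ is dense in $\Xo^0$, and $f(A)$ maps it into $X\subseteq\Xo^0$. By \eqref{est} this settles $\theta=0$.

Let $\theta>0$, $x\in X^\theta$ and $y=f(A)x$. It suffices to show $y\in\Xo^\theta$. By \eqref{est}, the function $t\mapsto g(tA)y$ is continuous with values in $\Xo^\theta$. By \eqref{lift} and \eqref{cauchy},
\[
\|g(tA)y\|_\theta\lesssim\|A^\theta g(tA)f(A)x\|_X\lesssim t^{-\theta}\|f\|_{\infty,\sigma}\|x\|_X .
\]
Thus $Qy\in\Xo^\theta$. Then $Py=y-Qy$ lies in $\Xdot^\theta$, and it lies in $X$ by Lemma \ref{split}\,(1). Hence $y\in\Xo^\theta$. For $\theta<0$ exchange $P$ and $Q$.
\end{proof}

\subsection{The part of $A$ in these spaces}

The \emph{part} $A_Y$ of $A$ in a space $Y\subseteq U$ is its restriction to $\{y\in Y:Ay\in Y\}$. We write $\dot A_{\theta,s}$ and $A_{\theta,s}$ for the parts in $\Xdot^\theta$ and $X^\theta$.

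\begin{theorem}\label{main}
Let $s\in[1,\infty]$ and $\theta\in\R$. Let $A$ be $\mR_s$-sectorial, with dense domain and range, in a Banach function space $X$ with absolutely continuous norm. Then $\dot A_{\theta,s}$ and $A_{\theta,s}$ are injective and sectorial, and the following hold.
\begin{enumerate}
\item $D(\dot A_{\theta,s})=\Xdot^\theta\cap\Xdot^{\theta+1}$, and $D(A_{\theta,s})=X^{\theta+1}$ if $\theta>0$.
\item $\dot A_{\theta,s}$ has a bounded \HU-calculus with $\omega_{H^\infty}(\dot A_{\theta,s})\le\omega_{\mR_s}(A)$. The same is true for the part of $A$ in $\Xo^\theta$.
\item If $\theta>0$ and $A^{-1}\in L(X)$, then $A_{\theta,s}$ has a bounded \HU-calculus with $\omega_{H^\infty}(A_{\theta,s})\le\omega_{\mR_s}(A)$.
\item If $A$ has a bounded \HU-calculus in $X$, then $A_{\theta,s}$ has a bounded \HU-calculus with $\omega_{H^\infty}(A_{\theta,s})\le\max\{\omega_{\mR_s}(A),\omega_{H^\infty}(A)\}$.
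\end{enumerate}
For $s<\infty$ the operators in {\rm(2)--(4)} have dense domain and range.
\end{theorem}

\begin{proof}
Let $Y$ be $\Xdot^\theta$ or $X^\theta$. Apply \eqref{est} to $f(z)=\la/(\la-z)$, and in the second case use also the sectoriality of $A$ in $X$. This shows that $\la R(\la,A)$ is uniformly bounded on $Y$ outside each sector of angle larger than $\omega_{\mR_s}(A)$. Since $\la-A$ and $A$ are bijective on $U$, the part $A_Y$ is injective and sectorial, with $\omega(A_Y)\le\omega_{\mR_s}(A)$ and $R(\la,A_Y)=R(\la,A)|_Y$.

As $Y$ embeds continuously into some $X_{(-m)}$, formula \eqref{cauchy} gives $h(A_Y)=h(A)|_Y$ for $h\in H_0^\infty(\Sigma_\sigma)$. If $f\in H^\infty(\Sigma_\sigma)$ and $f(A)Y\subseteq Y$, it follows that $(\rho f)(A_Y)=\rho(A_Y)f(A)|_Y$, that is,
\[
f(A_Y)=f(A)|_Y .
\]
Now (2) is \eqref{est}, because $\sigma>\omega_{\mR_s}(A)$ was arbitrary. The argument applies equally to the closed invariant subspace $\Xo^\theta$. Assertion (3) follows from (2) and Lemma \ref{split}\,(3). For (4), add the bound for $f(A)$ in $X$ to \eqref{est}.

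By \eqref{lift}, $Ax\in\Xdot^\theta$ if and only if $x\in\Xdot^{\theta+1}$. This gives the first formula in (1), as well as $D(A_{\theta,s})=D(A)\cap X^\theta\cap X^{\theta+1}$. Let $\theta>0$ and $x\in X^{\theta+1}$. Then $APx\in X$ by Lemma \ref{split}\,(1), and $AQx=\sqrt e\int_1^\infty t^{-1}g(tA/e)x\,\frac{dt}t\in X$. So $x\in D(A)$. Splitting at $t=1$ and using Lemma \ref{mult}, we also get
\[
\|x\|_\theta\le\|x\|_{\theta+1}+N_\theta\big(g(tA)1_{(1,\infty)}(t)x\big)\lesssim\|x\|_{\theta+1}+\|x\|_X .
\]
This proves (1).

Finally, for $x\in Y$ the vectors $e_n(A)x$ lie in the domain and the range of $A_Y$ by Lemma \ref{dense}, and they tend to $x$ in $\Xdot^\theta$ if $s<\infty$. In case (4) they also tend to $x$ in $X$, since the operators $e_n(A)$ are uniformly bounded and converge on the dense subspace $\rho(A)X$ by \eqref{cauchy}.
\end{proof}

\section{Concluding remarks}\label{sec-remarks}

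The following examples justify the three changes listed in the introduction.

\medskip
1. \emph{Assertion {\rm(3)} fails for $\theta=0$.} We use an example of Le Merdy \cite{LeM03}. Let $X=L^2(-\pi,\pi)$ and $s=2$, so that every sectorial operator is $\mR_s$-sectorial. Let $(b_n)_{n\in\N}$ be Babenko's conditional basis $|\xi|^{-1/4}e^{ik\xi}$, $k=0,1,-1,\dots$. It is bounded and satisfies $\sum|a_n|^2\lesssim\|\sum a_nb_n\|_X^2$. The operator given by $Ab_n=2^nb_n$ is invertible and sectorial and has no bounded \HU-calculus, cf. \cite{BC} and \cite[Section 9.1]{Haase}. For $x=\sum a_nb_n$, the Cauchy-Schwarz inequality and $\sup_t\sum_ng(2^nt)<\infty$ give
\[
\|x\|_0^2\lesssim\int_0^\infty\Big(\sum_n|a_n|g(2^nt)\Big)^2\frac{dt}t\lesssim\sum_n|a_n|^2\lesssim\|x\|_X^2 .
\]
Thus $X^0=X$ and $A_{0,2}=A$.

\medskip
2. \emph{The formulas for the domain fail in $X^0$ and in $\Xo^0$.} Let $A=-\Delta$ in $X=L^2(\R)$ and $2<s\le\infty$. The operators $zR(z,A)$ are dominated by the Hardy-Littlewood maximal operator, so $A$ is $\mR_s$-sectorial by \cite{FS}. The estimate $\|x\|_0\lesssim\|x\|_X$ holds for the exponents $2$ (by Plancherel's theorem) and $\infty$, hence for $s$. So $X^0=X$ and $D(A_{0,s})=F^2_{2,2}$. But $X^1$ is the strictly larger space $F^2_{2,s}$, by Proposition \ref{equiv} and the heat semigroup characterization \cite[2.6.4]{Triebel}.

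For $s=\infty$ the space $\Xo^0$ is separable and $X^1=F^2_{2,\infty}$ is not. The map $x\mapsto(x,Ax)$ embeds $X^1$ isomorphically into $X\times\Xdot^0$. Hence some $x\in X^1\subseteq\Xo^0\cap\Xo^1$ has $Ax\notin\Xo^0$. In particular $\Xo^0\ne\Xdot^0$.

\medskip
3. \emph{The angle $\omega_{H^\infty}(A)$ cannot be omitted in {\rm(4)}.} Let $X=\ell^4$ and $s=4$, so that $\omega_{\mR_s}(A)=\omega(A)$. If $A$ is bounded, then $\|g(tA)\|\lesssim\min(1,t^m)$ for each $m\in\N$. Hence $X^\theta=X$ and $A_{\theta,s}=A$ for $\theta>0$. It therefore suffices to find a bounded $A$ on $\ell^4$ with a bounded \HU-calculus and $\omega_{H^\infty}(A)>\omega(A)$. Operators with different angles were found by Kalton \cite{Kalton}, and on subspaces of $L^p$ in \cite{KLW}. We need one on $\ell^4$ itself, and construct it from a lacunary multiplier in the spirit of \cite{BC}.

For $n\ge1$ and $0\le j\le n$, let $Z_{n,j}$ be $\C^{2^n}$ with the following norm: cut a vector into consecutive blocks of length $2^j$ and take the $\ell^4$-norm of their Euclidean norms. The $\ell^4$-sum $Z$ of all $Z_{n,j}$ is an $\ell^4$-sum of finite dimensional Hilbert spaces. It is therefore isomorphic to $\ell^4$ \cite{Pel}, and we may work in $Z$.

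Let $T$ map $Z_{n,j}$ identically onto $Z_{n,j+1}$ for $j<n$, and let it vanish on $Z_{n,n}$. Then $\|T\|\le\kappa:=2^{1/4}$, and the vector $(1,\dots,1)\in Z_{n,0}$ shows that $\|T^n\|\ge\kappa^n$. As $T$ is positive, its spectral radius $\kappa$ belongs to its spectrum.

For each pair $(n,l)$ with $1\le l\le2^n$, consider the projection that keeps only the $l$-th coordinates in $Z_{n,0},\dots,Z_{n,n}$. Enumerate these projections as $(E_k)_{k\in\N}$. They commute with $T$, their ranges span a dense subspace, and $\|\sum_ka_kE_k\|=\sup_k|a_k|$. The restriction $T_k$ of $T$ to the range of $E_k$ is a shift on $\ell^4_{n+1}$, so $\|T_k\|\le1$. Put
\[
D=\sum_k2^{-k}E_k,\qquad A=De^{iT}.
\]
Then $A$ is bounded and injective with dense range.

Let $1<\nu'<\nu<\pi$ and $|\arg\la|\ge\nu$. On the disc $|w|\le\nu'$, the function
\[
F_k(w)=\frac{\la}{\la-2^{-k}e^{iw}}-\frac{\la}{\la-2^{-k}}=\frac{2^{-k}\la\,(e^{iw}-1)}{(\la-2^{-k}e^{iw})(\la-2^{-k})}
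\]
satisfies $|F_k|\lesssim\min(2^k|\la|,2^{-k}|\la|^{-1})$. By its power series, $\|F_k(T_k)\|$ obeys the same bound, whose sum over $k$ is bounded uniformly in $\la$. So $\la R(\la,D)+\sum_kF_k(T_k)E_k$ is uniformly bounded. Checking on the ranges of the $E_k$ shows that this operator is $\la R(\la,A)$. Hence $\omega(A)\le1$.

Now let $\kappa<\sigma<\pi$ and $f\in H^\infty(\Sigma_\sigma)$. The Taylor coefficients $c_{k,m}$ of $w\mapsto f(2^{-k}e^{iw})$ at $0$ satisfy $|c_{k,m}|\le\sigma^{-m}\|f\|_{\infty,\sigma}$. Checking again on the ranges of the $E_k$, we find
\[
f(A)=\sum_{m\ge0}\Big(\sum_kc_{k,m}E_k\Big)T^m,\qquad\|f(A)\|\le\frac{\|f\|_{\infty,\sigma}}{1-\kappa/\sigma}.
\]
In particular $\|A^{-it}\|=\|e^{tT}\|\ge e^{\kappa t}$ for $t>0$, while $|z^{-it}|\le e^{\nu t}$ on any sector $\Sigma_\nu$. Therefore $\omega_{H^\infty}(A)=2^{1/4}>1\ge\omega(A)$.

\end{document}
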